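\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}

\def\B{\mathscr B}
\def\C{\mathbb C}
\def\d{\mathrm{d}}
\def\F{\mathscr F}
\def\H{\mathcal H}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\HS{\mathfrak h}
\def\LL{\mathsf L}
\def\e{\mathop{\mathrm{e}}\nolimits}
\def\slim{\mathop{\hbox{\rm s-}\lim}}
\def\Ran{\mathop{\mathsf{Ran}}\nolimits}
\def\Ker{\mathop{\mathsf{Ker}}\nolimits}
\def\Index{\mathop{\mathrm{Index}}\nolimits}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\disc{{\mathrm{disc}}}
\def\ads{{\mathrm{ads}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Levinson's theorem for dissipative Schr\"odinger operators, \\
a short proof by the argument principle}
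\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\begin{abstract}
Alexander, Faupin and Richard have shown that the scattering matrix of a dissipative operator $H=-\Delta+V$ on $\LL^2(\R^3)$ without spectral singularities counts the asymptotically disappearing states of $H$. We give a short and self-contained proof of their theorem, based on the argument principle and on the Paley--Wiener theorem. It uses neither an explicit formula for the wave operators nor any index theorem, and it requires less decay of $V$.
\end{abstract}

\section{Introduction}

A particle sent onto a target may be scattered, but it may also be absorbed. The optical model of nuclear physics \cite{FPW} accounts for both outcomes with a single operator
\[
H=H_0+V,\qquad H_0=-\Delta,
\]
acting in $\H:=\LL^2(\R^3)$, where the potential $V$ is complex and satisfies $\Im V\le0$. The evolution $\e^{-itH}$ decreases norms for $t\ge0$, and the states which are absorbed with certainty form the space of \emph{asymptotically disappearing states}
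\[
\H_\ads(H):=\big\{f\in\H\mid\lim_{t\to\infty}\|\e^{-itH}f\|=0\big\}.
\]
The obvious examples are the generalized eigenvectors of $H$ whose eigenvalue has a negative imaginary part. Their closed linear span is denoted by $\H_\disc(H)$. Scattering is described by the operators
\begin{equation}\label{eq_wave}
W_-:=\slim_{t\to\infty}\e^{-itH}\e^{itH_0},\qquad
W_+:=\slim_{t\to\infty}\e^{itH^*}\e^{-itH_0},\qquad S:=W_+^*W_-,
\end{equation}
for which we refer to \cite{Da,FaFr18,FN}. In the spectral representation of $H_0$, the operator $S$ acts at the energy $\lambda>0$ as a contraction $S(\lambda)$ of $\HS:=\LL^2(\S^2)$, the scattering matrix. The energies at which $S(\lambda)$ has no inverse are the spectral singularities.

For real potentials, Levinson's theorem \cite{Lev} expresses the number of bound states in terms of the scattering matrix. Complex eigenvalues were counted in this way for a solvable model in \cite{NPR}. More recently, Alexander, Faupin and Richard \cite[Thm.~4.9]{AFR} proved that in the absence of spectral singularities
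\begin{equation}\label{eq_intro}
\frac1{2\pi i}\int_0^\infty\Big(\Tr\big(S(\lambda)^{-1}S'(\lambda)\big)+c\lambda^{-\frac12}\Big)\d\lambda=-\dim\big(\H_\ads(H)\big),
\end{equation}
with $c:=\frac i{4\pi}\int_{\R^3}V(x)\,\d x$. They assume that $\Im V<0$ on a non-empty open set and that $|V(x)|\le C(1+|x|)^{-\alpha}$ for some $\alpha>7$. Their proof, the only one known to us, identifies both sides of \eqref{eq_intro} with the Fredholm index of $W_-$. It goes through a description of the range of $W_-$, an explicit formula for $W_-$ involving the generator of dilations, a $C^*$-algebra containing $W_-$, and the Gohberg--Kre\u{\i}n index formula for a regularized scattering matrix.

In this paper we prove \eqref{eq_intro} without any of these steps. Both sides are compared with the number $N$ of zeros of one analytic function, the regularized perturbation determinant $D$. The left-hand side equals $-N$ by the argument principle, and $N$ is the rank of the Riesz projection $\Pi$ on $\H_\disc(H)$. Since $D$ has no real zero, the Paley--Wiener theorem shows that the \emph{backward} evolution is bounded on $\Ker\Pi$. No non-zero state in $\Ker\Pi$ can then disappear, and hence $\H_\ads(H)=\Ran\Pi$. The result is stated in Theorem \ref{thm_main}. The condition $\alpha>5$ is sufficient, and so is $V\in\LL^1\cap\LL^\infty$ if the trace in \eqref{eq_intro} is written as the logarithmic derivative of $\det S(\lambda)$. The index of $W_-$ is recovered at the end as a corollary.

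The ingredients have a history, and our contribution is to show that they suffice. Deriving Levinson's theorem from $D$ is Newton's method for real potentials \cite{Ne}. For complex potentials, $D$ is studied in \cite{Ko}, and its relation with $\det S(\lambda)$ is used in \cite[Lem.~4.2]{AFR} to control high energies; see also \cite{BFN} for a related spectral shift function. The equality $\H_\ads(H)=\H_\disc(H)$ was obtained in abstract settings which allow for spectral singularities by Faupin and Fr\"ohlich \cite{FaFr18}, and by Faupin and Frantz \cite{FaFr23}, by means of a spectral resolution formula for $H$. The idea of bounding the backward evolution through an $\LL^2$-estimate on the resolvent is taken from the proof of asymptotic completeness in \cite[Sec.~2.5]{FaFr18}, and goes back to Kato \cite{Ka66}; see also \cite{Go}. Here this estimate is used directly to identify $\H_\ads(H)$, so that no spectral resolution is needed. None of the results of these papers is assumed below.

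Section \ref{sec_frame} contains the assumptions and derives the stationary formula for $S(\lambda)$ from \eqref{eq_wave}. The function $D$ is studied in Section \ref{sec_det}, and the disappearing states are counted in Section \ref{sec_lev}. We rely only on textbook results, which are recalled where they are used.

\section{Framework and scattering matrix}\label{sec_frame}

Scalar products are linear in the second argument, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $C$ denotes various constants depending only on $V$. We set $R_0(z):=(H_0-z)^{-1}$, $R(z):=(H-z)^{-1}$ and $\C_+:=\{k\in\C\mid\Im k>0\}$. For $z\notin[0,\infty)$, the root $\sqrt z$ is taken in $\C_+$. We factorize $V=uv^2$ with $v:=|V|^{1/2}$ and $|u|=1$, choosing $u=1$ where $V$ vanishes. The following conditions are assumed throughout the paper.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $V\in\LL^1(\R^3)\cap\LL^\infty(\R^3)$, $\Im V\le0$, and $\Im V<0$ on a non-empty open set $\Omega$.
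\item\label{A2} For every $\lambda>0$ the operator $\overline u+vR_0(\lambda-i0)v$ is invertible in $\B(\H)$.
\end{enumerate}
Condition \ref{A2} is the form in which spectral singularities are excluded in \cite{AFR}. The existence of the limit $vR_0(\lambda-i0)v$ is part of Lemma \ref{lem_G} below.

Since $V$ is bounded, $\{\e^{-itH}\}_{t\in\R}$ is a strongly continuous group of norm at most $\e^{|t|\|V\|_\infty}$. By differentiation on the domain of $H$, and then by density, one has
\begin{equation}\label{eq_energy}
\|\e^{-itH}f\|^2=\|f\|^2+2\int_0^t\big\langle\e^{-isH}f,(\Im V)\e^{-isH}f\big\rangle\,\d s,\qquad t\in\R,\ f\in\H.
\end{equation}
In particular, $\e^{-itH}$ and its adjoint $\e^{itH^*}$ are contractions for $t\ge0$.

For $k\in\overline{\C_+}$ we define an integral operator $G(k)$ and an operator $M(k)$ by
\[
G(k)(x,y):=v(x)\frac{\e^{ik|x-y|}}{4\pi|x-y|}v(y),\qquad M(k):=\overline u+G(k).
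\]
For $k\in\C_+$ one has $G(k)=vR_0(k^2)v$. The next lemma is classical, its last assertion going back to \cite{ZK}.

\begin{Lemma}\label{lem_G}
In the Hilbert--Schmidt norm, the map $k\mapsto G(k)$ is bounded and of class $C^1$ on $\overline{\C_+}$, and analytic on $\C_+$. In the operator norm, $G(k)\to0$ as $|k|\to\infty$ in $\overline{\C_+}$.
\end{Lemma}

\begin{proof}
The kernel and its derivative in $k$ are dominated by $v(x)v(y)|x-y|^{-1}$ and by $v(x)v(y)$. Both functions belong to $\LL^2(\R^6)$ by \ref{A1}, and the first assertion follows by dominated convergence. For the same reason, cutting off $v$ outside a large ball changes $G(k)$ by an operator whose norm is small uniformly in $k$. We may thus assume for the second assertion that $v$ is supported in a ball of diameter $\rho$. Then $G(k)=vTv$, where $T$ is the convolution with the restriction of $\e^{ik|x|}/(4\pi|x|)$ to $\{|x|\le\rho\}$. This is the Fourier multiplier with symbol
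\[
\xi\mapsto\int_0^\rho\e^{ikr}\frac{\sin(r|\xi|)}{|\xi|}\,\d r,
\]
and one integration by parts gives $\|T\|\le2\rho/|k|$.
\end{proof}

It follows that $vR_0(\lambda\pm i0)v=G(\pm\sqrt\lambda)$ for $\lambda>0$. Thus \ref{A2} says that $M(k)$ is invertible for $k<0$. Dissipation takes care of the closed first quadrant, including $k=0$, through the following unique continuation principle \cite[Thm.~XIII.63]{RS4}: if $\psi$ is locally in the second Sobolev space on $\R^3$, satisfies $|\Delta\psi|\le C'|\psi|$ for some constant $C'$, and vanishes on a non-empty open set, then $\psi=0$.

\begin{Lemma}\label{lem_M}
The operator $M(k)$ is invertible whenever $\Re k\ge0$ and $\Im k\ge0$.
\end{Lemma}

\begin{proof}
As $G(k)$ is compact and $\overline u$ is unitary, it is enough to show that $M(k)\phi=0$ implies $\phi=0$. One has $\Im G(k)\ge0$ in the open quadrant, where $\Im(k^2)>0$, and by continuity in the closed one. Since $\Im\overline u\ge0$, with a strict inequality on $\Omega$, the relation $\Im\langle\phi,M(k)\phi\rangle=0$ forces $\phi=0$ on $\Omega$.

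Let $\psi$ be the convolution of $\e^{ik|x|}/(4\pi|x|)$ with $v\phi\in\LL^1\cap\LL^2$. This function is bounded and solves $(-\Delta-k^2)\psi=v\phi$, so it is locally in the second Sobolev space. The equation $M(k)\phi=0$ reads $\phi=-uv\psi$. Hence $\Delta\psi=(V-k^2)\psi$, and $\psi=0$ on $\Omega$ because $v>0$ there. By unique continuation $\psi=0$, and then $\phi=0$.
\end{proof}

We now relate $M$ to the resolvent of $H$. For $z\notin[0,\infty)$ one has $H-z=(1+XY)(H_0-z)$ with $X=vu$ and $Y=vR_0(z)$, while $1+YX=M(\sqrt z)u$. The operators $1+XY$ and $1+YX$ are simultaneously invertible, and then $(1+XY)^{-1}=1-X(1+YX)^{-1}Y$. Therefore $z\notin\sigma(H)$ if and only if $M(\sqrt z)$ is invertible, in which case
\begin{equation}\label{eq_res1}
R(z)=R_0(z)-R_0(z)vM(\sqrt z)^{-1}vR_0(z).
\end{equation}
By multiplying with $uv$ on the left, and then with $vu$ on the right, one gets
\begin{equation}\label{eq_res2}
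uvR(z)=M(\sqrt z)^{-1}vR_0(z),\qquad u-uvR(z)vu=M(\sqrt z)^{-1}.
\end{equation}

Next, let $\F_0:\H\to\LL^2(\R_+;\HS)$ be the unitary operator which diagonalizes $H_0$, given by $[\F_0f](\lambda)(\omega):=(\lambda/4)^{1/4}\hat f(\sqrt\lambda\,\omega)$, where $\hat f$ is the unitary Fourier transform of $f$. For $\lambda>0$ let $\Gamma(\lambda):\H\to\HS$ be the Hilbert--Schmidt operator with kernel
\[
\Gamma(\lambda)(\omega,x):=(\lambda/4)^{1/4}(2\pi)^{-3/2}\e^{-i\sqrt\lambda\,\omega\cdot x}v(x).
\]
For $k=\sqrt\lambda>0$, the formula $\int_{\S^2}\e^{ik\omega\cdot x}\d\omega=4\pi\sin(k|x|)/(k|x|)$ and an integration of $u(x)|\Gamma(\lambda)(\omega,x)|^2$ over $\S^2\times\R^3$ give respectively
\begin{equation}\label{eq_jump}
2\pi i\,\Gamma(\lambda)^*\Gamma(\lambda)=M(k)-M(-k),\qquad
2\pi i\Tr\big(u\Gamma(\lambda)^*\Gamma(\lambda)\big)=2ck,
\end{equation}
with $c$ as in \eqref{eq_intro}. In particular, $\|\Gamma(\lambda)\|\le C$ by Lemma \ref{lem_G}. For a Schwartz function $f$, Fourier inversion in polar coordinates reads
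\begin{equation}\label{eq_free}
v\e^{-itH_0}f=\int_0^\infty\e^{-it\lambda}a_f(\lambda)\,\d\lambda,\qquad a_f(\lambda):=\Gamma(\lambda)^*[\F_0f](\lambda),
\end{equation}
with $a_f\in\LL^1\cap\LL^2(\R_+;\H)$. Plancherel's theorem and a density argument then yield Kato's smoothing estimate
\begin{equation}\label{eq_kato}
\int_\R\|v\e^{-itH_0}f\|^2\,\d t\le C\|f\|^2,\qquad f\in\H.
\end{equation}

The stationary formula for $S(\lambda)$ is known \cite{AFR,FN}. We prove it by Cook's method and an Abel limit, as is done for real potentials in \cite[Sec.~XI.6]{RS3}.

\begin{Lemma}\label{lem_S}
The limits in \eqref{eq_wave} exist, and $\F_0S\F_0^*$ is the multiplication by
\begin{equation}\label{eq_S}
S(\lambda)=1-2\pi i\,\Gamma(\lambda)M(\sqrt\lambda)^{-1}\Gamma(\lambda)^*,\qquad\lambda>0.
\end{equation}
The operator $S(\lambda)-1$ is trace class. If $|x|^2V\in\LL^1(\R^3)$, it is a $C^1$ function of $\lambda>0$ in the trace norm.
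\end{Lemma}

\begin{proof}
Let $f,g$ be Schwartz functions, and set $f_t:=\e^{-itH_0}f$ and $g_t:=\e^{-itH_0}g$. Since $v\in\LL^2\cap\LL^\infty$ and $\|f_t\|_\infty\le|4\pi t|^{-3/2}\|f\|_{\LL^1}$, the functions $\|vf_t\|$ and $\|vg_t\|$ are integrable on $\R$. The derivatives
\[
\tfrac{\d}{\d s}\e^{-isH}f_{-s}=-i\e^{-isH}Vf_{-s},\qquad
\tfrac{\d}{\d s}\e^{isH^*}g_s=i\e^{isH^*}\overline Vg_s
\]
are thus integrable on $\R_+$. As the operators in \eqref{eq_wave} are contractions, $W_\pm$ exist, and
\begin{equation}\label{eq_cook}
\e^{-itH}W_-f=W_-f_t=f_t-i\int_0^\infty\e^{-isH}Vf_{t-s}\,\d s,\qquad t\in\R.
\end{equation}
The function $t\mapsto\langle\e^{itH^*}g_t,W_-f\rangle=\langle g_t,W_-f_t\rangle$ tends to $\langle g,Sf\rangle$ at $+\infty$, and by \eqref{eq_cook} to $\langle g,f\rangle$ at $-\infty$. Its derivative is $-i\langle vg_t,uvW_-f_t\rangle$. We insert \eqref{eq_cook} and use the integrability of $\|vg_t\|\|vf_{t-s}\|$ on $\R^2$ to obtain
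\[
\langle g,(S-1)f\rangle=-i\lim_{\varepsilon\searrow0}\int_\R\Big\langle vg_t,\ uvf_t-i\int_0^\infty\e^{-\varepsilon s}uv\e^{-isH}vu\,vf_{t-s}\,\d s\Big\rangle\,\d t.
\]
One has $i\int_0^\infty\e^{-\varepsilon s}\e^{-is(H-\lambda)}\d s=R(\lambda+i\varepsilon)$. By \eqref{eq_free} and \eqref{eq_res2}, the second entry of the scalar product is therefore equal to $\int_0^\infty\e^{-it\lambda}M(\sqrt{\lambda+i\varepsilon})^{-1}a_f(\lambda)\,\d\lambda$. Plancherel's theorem gives
\[
\langle g,(S-1)f\rangle=-2\pi i\lim_{\varepsilon\searrow0}\int_0^\infty\big\langle a_g(\lambda),M(\sqrt{\lambda+i\varepsilon})^{-1}a_f(\lambda)\big\rangle\,\d\lambda.
\]
By Lemmas \ref{lem_G} and \ref{lem_M}, $M(\cdot)^{-1}$ is continuous and bounded on the closed first quadrant. The limit can thus be taken under the integral, and \eqref{eq_S} follows by density.

Finally, $\Gamma(\lambda)$ is Hilbert--Schmidt, and by dominated convergence it is of class $C^1$ in this norm if $|x|v\in\LL^2$. Since $M(\sqrt\lambda)^{-1}$ is of class $C^1$ in $\B(\H)$, the last two assertions follow from \eqref{eq_S}.
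\end{proof}

From now on $S(\lambda)$ denotes the continuous representative \eqref{eq_S} of the scattering matrix.

\section{About the determinant $D$}\label{sec_det}

We use the following properties of the regularized determinant, valid for Hilbert--Schmidt operators $A$ and $B$; see \cite[Ch.~IV]{GK} and \cite[Ch.~3 and 9]{Si}.
\begin{enumerate}[label=(\alph*)]
\item\label{d1} The map $A\mapsto\det_2(1+A)$ is analytic, and it vanishes exactly when $1+A$ is not invertible. Elsewhere its logarithmic derivative in the direction $B$ is $\Tr\big(((1+A)^{-1}-1)B\big)$.
\item\label{d2} If $\|A\|<1$, then $\det_2(1+A)=\exp\big(\sum_{n\ge2}\frac{(-1)^{n-1}}n\Tr A^n\big)$.
\item\label{d3} If $B$ is trace class, then $\det_2\big((1+A)(1+B)\big)=\det_2(1+A)\det(1+B)\e^{-\Tr((1+A)B)}$.
\end{enumerate}
We also use the equalities $\Tr(AB)=\Tr(BA)$ and $\det(1+AB)=\det(1+BA)$. Let us set
\[
D(k):={\det}_2\big(1+uG(k)\big)={\det}_2\big(uM(k)\big),\qquad k\in\overline{\C_+}.
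\]
By Lemma \ref{lem_G} and \ref{d1}, $D$ is of class $C^1$ on $\overline{\C_+}$ and analytic on $\C_+$, and its zeros are the points where $M(k)$ is not invertible.

\begin{Lemma}\label{lem_zeros}
The function $D$ has finitely many zeros, all of them with $\Re k<0<\Im k$. Their number $N$, counted with multiplicity, is given by
\begin{equation}\label{eq_arg}
N=\frac1{2\pi i}\lim_{r\to\infty}\int_{-r}^r\frac{D'(k)}{D(k)}\,\d k.
\end{equation}
\end{Lemma}

\begin{proof}
We first check that $D(k)\to1$ as $|k|\to\infty$ in $\overline{\C_+}$, by applying \ref{d2} to $A=uG(k)$. Since $|\Tr A^n|\le\|A\|_2^2\|A\|^{n-2}$, the sum over $n\ge3$ tends to $0$ by Lemma \ref{lem_G}. For $n=2$, polar coordinates in the variable $x-y$ give
\[
\Tr A^2=\iint\frac{V(x)V(y)\e^{2ik|x-y|}}{16\pi^2|x-y|^2}\,\d x\,\d y=\int_0^\infty\e^{2ikr}w(r)\,\d r
\]
with $w\in\LL^1(\R_+)$ independent of $k$. This tends to $0$ by the Riemann--Lebesgue lemma.

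The zeros of $D$ thus form a compact set, which lies in the open second quadrant by Lemma \ref{lem_M} and \ref{A2}. By analyticity this set is finite. We now apply the argument principle to the upper half-disc of radius $r$. For large $r$ one has $|D-1|<1$ on the arc, whose contribution is $\ln D(-r)-\ln D(r)$ with the principal logarithm. This tends to $0$, which proves \eqref{eq_arg}.
\end{proof}

By the criterion preceding \eqref{eq_res1}, the spectrum of $H$ outside $[0,\infty)$ consists of the squares $z_1,\dots,z_n$ of the distinct zeros of $D$, and $\Im z_j<0$ for each $j$. Let $\gamma_j$ be a small positively oriented circle around $z_j$, and set
\[
\Pi_j:=\frac1{2\pi i}\int_{\gamma_j}(z-H)^{-1}\,\d z,\qquad\Pi:=\sum_{j=1}^n\Pi_j.
\]
We recall from \cite[Sec.~III.6.4--5]{Ka} that $\Pi$ is a projection commuting with $H$, and that $R(z)(1-\Pi)$ extends analytically to the points $z_j$. Moreover, if $\Pi_j$ has finite rank, its range is the generalized eigenspace of $z_j$.

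\begin{Lemma}\label{lem_rank}
The projection $\Pi$ has rank $N$. Consequently $\Ran\Pi=\H_\disc(H)$ and $\|\e^{-itH}\Pi\|\to0$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
Since $v\in\LL^2$ and $(|\xi|^2-z)^{-1}\in\LL^2(\R^3)$, the operators $vR_0(z)$ and $R_0(z)v$ are Hilbert--Schmidt, and they are analytic in this norm on $\C\setminus[0,\infty)$. By \ref{d1}, the cyclicity of the trace and \eqref{eq_res1}, one has on $\gamma_j$
\begin{align*}
\frac{\d}{\d z}\ln D(\sqrt z)&=\Tr\big(M(\sqrt z)^{-1}vR_0(z)^2v\big)-\Tr\big(uvR_0(z)^2v\big)\\
&=\Tr\big(R_0(z)-R(z)\big)-\Tr\big(uvR_0(z)^2v\big).
\end{align*}
The last term is analytic inside $\gamma_j$. In addition $\Pi_j=\frac1{2\pi i}\int_{\gamma_j}(R_0(z)-R(z))\,\d z$, and this integral converges in the trace norm by \eqref{eq_res1}. Hence $\Pi_j$ is a trace class projection, and its rank $\Tr\Pi_j$ is the order of the zero of $D$ at $\sqrt{z_j}$. The last assertion holds because $H$ acts on $\Ran\Pi$ as a matrix whose eigenvalues have negative imaginary parts.
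\end{proof}

It remains to connect $D$ with the scattering matrix.

\begin{Lemma}\label{lem_detS}
For $k>0$ one has
\begin{equation}\label{eq_detS}
\det S(k^2)=\e^{-2ck}\,\frac{D(-k)}{D(k)}.
\end{equation}
In particular, $S(\lambda)$ is invertible for all $\lambda>0$, and $\det S(\cdot)$ is of class $C^1$ on $(0,\infty)$.
\end{Lemma}

\begin{proof}
Set $A:=uG(k)$ and $B:=-2\pi iM(k)^{-1}\Gamma(k^2)^*\Gamma(k^2)$. Then $\det S(k^2)=\det(1+B)$ by \eqref{eq_S}. Since $1+A=uM(k)$, the two relations in \eqref{eq_jump} give
\[
(1+A)(1+B)=uM(-k)\qquad\hbox{and}\qquad\Tr\big((1+A)B\big)=-2ck.
\]
Thus \ref{d3} reads $D(-k)=D(k)\det S(k^2)\e^{2ck}$, and $D(\pm k)\ne0$ by Lemma \ref{lem_zeros}.
\end{proof}

\section{Levinson's theorem}\label{sec_lev}

The last ingredient is the Paley--Wiener theorem \cite[Thm.~1.8.3]{ABHN}, in the following form. If $\Phi$ is an analytic function from $\{\Im z<0\}$ to $\H$ and if
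\[
m:=\sup_{\varepsilon>0}\int_\R\|\Phi(\lambda-i\varepsilon)\|^2\,\d\lambda<\infty,
\]
then $\Phi(z)=\int_0^\infty\e^{-izt}h(t)\,\d t$ for some $h\in\LL^2(\R_+;\H)$ with $2\pi\|h\|^2=m$.

\begin{Proposition}\label{prop_back}
For all $f\in\Ker\Pi$ and $t\ge0$ one has
\begin{equation}\label{eq_back}
\int_0^\infty\|v\e^{isH}f\|^2\,\d s\le C\|f\|^2\qquad\hbox{and}\qquad\|f\|\le C\|\e^{-itH}f\|.
\end{equation}
\end{Proposition}

\begin{proof}
The function $\Phi(z):=uvR(z)(1-\Pi)f=uvR(z)f$ extends analytically to $\{\Im z<0\}$. Fix a compact subset $K$ of this half-plane with all the $z_j$ in its interior. On $K$ one has $\|\Phi(z)\|\le C\|f\|$. The function $M(\cdot)^{-1}$ is continuous on $\overline{\C_+}$ away from the zeros of $D$, and it tends to $u$ at infinity. It is therefore bounded outside any neighborhood of these zeros, and \eqref{eq_res2} gives $\|\Phi(z)\|\le C\|vR_0(z)f\|$ for $z\notin K$. By Plancherel's theorem and \eqref{eq_kato},
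\[
\int_\R\|vR_0(\lambda-i\varepsilon)f\|^2\,\d\lambda=2\pi\int_0^\infty\e^{-2\varepsilon s}\|v\e^{isH_0}f\|^2\,\d s\le C\|f\|^2
\]
for all $\varepsilon>0$. Hence the Paley--Wiener theorem applies to $\Phi$, with $m\le C\|f\|^2$.

On the other hand, $\Phi(z)=-i\int_0^\infty\e^{-izs}uv\e^{isH}f\,\d s$ for $\Im z<-\|V\|_\infty$. By uniqueness of the Laplace transform $h(s)=-iuv\e^{isH}f$ almost everywhere, which proves the first inequality. Since $|\Im V|\le v^2$, we then infer from \eqref{eq_energy} that
\[
\|\e^{itH}f\|^2\le\|f\|^2+2\int_0^t\|v\e^{isH}f\|^2\,\d s\le C\|f\|^2,\qquad t\ge0.
\]
As $\Ker\Pi$ is invariant under the group, $f$ can be replaced here by $\e^{-itH}f$. This is the second inequality.
\end{proof}

We are now ready for the main result. The conditions of \cite[Thm.~4.9]{AFR}, where $\alpha>7$, imply all of its hypotheses.

\begin{Theorem}\label{thm_main}
Let $V$ satisfy \ref{A1} and \ref{A2}, and set $c=\frac i{4\pi}\int_{\R^3}V(x)\,\d x$. Then $\H_\ads(H)=\H_\disc(H)$, this space is finite dimensional, and
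\begin{equation}\label{eq_main}
\frac1{2\pi i}\lim_{\Lambda\to\infty}\int_0^\Lambda\Big(\frac{\d}{\d\lambda}\ln\det S(\lambda)+c\lambda^{-\frac12}\Big)\d\lambda=-\dim\big(\H_\ads(H)\big),
\end{equation}
the integral over $(0,\Lambda)$ being absolutely convergent. If in addition $|x|^2V\in\LL^1(\R^3)$, and in particular if $|V(x)|\le C(1+|x|)^{-\alpha}$ with $\alpha>5$, then
\[
\frac1{2\pi i}\int_0^\infty\Big(\Tr\big(S(\lambda)^{-1}S'(\lambda)\big)+c\lambda^{-\frac12}\Big)\d\lambda=-\dim\big(\H_\ads(H)\big)
\]
as an improper Riemann integral.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem_rank} one has $\Ran\Pi\subset\H_\ads(H)$. Conversely, if $f\in\H_\ads(H)$, then $(1-\Pi)f$ belongs to $\H_\ads(H)\cap\Ker\Pi$, and it vanishes by the second inequality in \eqref{eq_back}. Thus $\H_\ads(H)=\Ran\Pi=\H_\disc(H)$, and this space has dimension $N$.

Next, the logarithmic derivative of \eqref{eq_detS} with respect to $\lambda=k^2$ reads
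\[
\frac{\d}{\d\lambda}\ln\det S(\lambda)+c\lambda^{-\frac12}=-\frac1{2k}\Big(\frac{D'(k)}{D(k)}+\frac{D'(-k)}{D(-k)}\Big).
\]
Since $D'/D$ is continuous on $\R$ and $\d\lambda=2k\,\d k$, this expression is integrable on $(0,\Lambda)$, with integral $-\int_{-\sqrt\Lambda}^{\sqrt\Lambda}D'(k)/D(k)\,\d k$. Equality \eqref{eq_main} now follows from \eqref{eq_arg}.

Finally, if $|x|^2V\in\LL^1$, then $S(\lambda)$ is invertible and $S(\lambda)-1$ is of class $C^1$ in the trace norm, by Lemmas \ref{lem_detS} and \ref{lem_S}. For such a family one has $\frac{\d}{\d\lambda}\ln\det S(\lambda)=\Tr\big(S(\lambda)^{-1}S'(\lambda)\big)$, see \cite[Sec.~IV.1]{GK}.
\end{proof}

The index of $W_-$ has played no role so far. The estimates \eqref{eq_back} also determine it, and so we recover the topological form of the theorem \cite[Prop.~4.8]{AFR}.

\begin{Corollary}
Under \ref{A1} and \ref{A2}, the operator $W_-$ is injective and $\Ran W_-=\Ker\Pi$. It is therefore a Fredholm operator, and $\Index(W_-)$ is equal to both sides of \eqref{eq_main}.
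\end{Corollary}

\begin{proof}
Since $\|\Pi\e^{-itH}\|\to0$, one has $\Pi W_-=0$. Since $\Pi$ has finite rank and $\e^{itH_0}f$ tends weakly to $0$, one also has $\Pi\e^{itH_0}f\to0$. The second inequality in \eqref{eq_back} then gives
\[
\|f\|=\lim_{t\to\infty}\|(1-\Pi)\e^{itH_0}f\|\le C\lim_{t\to\infty}\|\e^{-itH}(1-\Pi)\e^{itH_0}f\|=C\|W_-f\|.
\]
Let now $g\in\Ker\Pi$ and $h_t:=\e^{-itH_0}\e^{itH}g$. For $\phi\in\H$ and $0\le s\le t$ one has
\[
\langle\phi,h_t-h_s\rangle=i\int_s^t\big\langle v\e^{i\tau H_0}\phi,uv\e^{i\tau H}g\big\rangle\,\d\tau,
\]
so that $\|h_t-h_s\|^2\le C\int_s^t\|v\e^{i\tau H}g\|^2\,\d\tau$ by \eqref{eq_kato}. By the first inequality in \eqref{eq_back}, $h_t$ has a limit $h$ as $t\to\infty$. Since $\|\e^{-itH}\e^{itH_0}h-g\|\le\|h-h_t\|$, we conclude that $W_-h=g$. Thus $\Ran W_-=\Ker\Pi$, which is closed and of codimension $N$.
\end{proof}

\end{document}
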